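\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Ultraviolet renormalization of the Nelson model\\ on non-stationary space-times}
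\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the dynamics of the Nelson model without ultraviolet cutoff when the metric depends on time. This is done on space-times of bounded geometry and, for a coupling of compact spatial support, in every quasi-free Hadamard state on a general globally hyperbolic space-time. The coupling strength is arbitrary. The only counterterm is the flat space renormalization of the rest energy of the particles.
\end{abstract}

\section{The Nelson model with a time-dependent metric}

\subsection{Introduction}
Nelson \cite{Ne} proved that nonrelativistic point particles can be coupled to a quantized scalar field on Minkowski space, once a divergent constant is subtracted from the energy. G\'erard, Hiroshima, Panati and Suzuki \cite{GHPS} extended this to static metrics, and Kruse and Lampart \cite{KL} gave a second construction in the static case, by interior boundary conditions. As far as we know, no construction is available for a metric that depends on time. The question is also relevant to particle detectors in curved space-time, since one of Unruh's original detectors \cite{Un} is a Schr\"odinger particle coupled to the field in this way.

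The known proofs construct a semibounded Hamiltonian. On a non-stationary space-time there is no conserved energy and no preferred vacuum. Even the evolution of the free field between two Cauchy surfaces is in general not unitarily implementable \cite{He,TV}. One has to study the propagator itself.

In this paper we remove the ultraviolet (UV) cutoff for metrics $g=-n^2dt^2+h_t$ in $3+1$ dimensions. For a particle of mass $m$ and charge $\lambda$, smeared over a geodesic ball of radius of order $\kappa^{-1}$, we subtract
\[
-\frac{m\lambda^2}{2\pi^2}\,n(t,X)\,(\log\kappa+{\rm const})
\]
from the Hamiltonian, and we prove that the propagators converge strongly to a unitary propagator. Since $n\,dt$ is the proper time of an observer at rest, this is a renormalization of the rest energy. It does not involve the state, the curvature or the rate of expansion. Theorem \ref{main1} covers space-times of bounded geometry, with a coupling that may be constant. Theorem \ref{main2} covers all quasi-free Hadamard states on general globally hyperbolic space-times, with a coupling of compact spatial support. Its only condition at infinity is one that defines the motion of the free particles. In particular, no restriction remains if the Cauchy surface is compact.

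We take from \cite{GHPS} the idea of constructing the dressing transformation of Gross \cite{Gr} and Nelson in position space, and of computing the counterterm by symbolic calculus. The form bounds are those of \cite{Ne}. The main new step is Proposition \ref{picture}. From a positive frequency condition and the commutation relations it produces, inside the given representation, a field energy and a Schr\"odinger picture in which differentiating the coupling in time costs no derivative in space. A Gronwall estimate then replaces conservation of energy. The second new step, Lemma \ref{glue}, extends a Hadamard representation from a compact region to a space-time of bounded geometry. Background material is collected in Appendix \ref{app}.

\subsection{Notation}
Hilbert spaces are separable, and $(\cdot|\cdot)$ is antilinear in the first argument. We write $H[\psi]$ for the quadratic form of $H$. A dot denotes $\partial_t$. Throughout, $I$ is a compact interval containing $0$, and estimates are uniform for $t\in I$.

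On the bosonic Fock space $\Gamma(\ch)$ we use the number operator $\cN$, the second quantizations $\Gamma(u)$ and $\dG(\omega)$, and
\[
\Phi(f)=a^*(f)+a(f),\qquad W(f)=e^{a^*(f)-a(f)}.
\]
If $f$ depends on a parameter, then
\begin{equation}\label{weyl}
\begin{split}
W(f)^*a(f')W(f)&=a(f')+(f'|f),\\
W(f)^*\partial W(f)&=a^*(\partial f)-a(\partial f)+i\Im(f|\partial f).
\end{split}
\end{equation}

For an operator $T$ acting on functions, $\Re T$ and $\Im T$ are the operators whose distribution kernels are the real and imaginary parts of the kernel of $T$. We call $T$ \emph{real} if $\Im T=0$. If $T$ is bounded between two Sobolev spaces, so are $\Re T$ and $\Im T$. The classes $\Psi^m$ and $\Psi^m_I=C^\infty(I;\Psi^m)$ of pseudodifferential operators are described in Appendix \ref{app}.

\subsection{Klein-Gordon field}
By \cite{BS}, a four-dimensional globally hyperbolic space-time can be written as
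\[
M=\rr\times\Sigma,\qquad g=-n^2(t,x)dt^2+h_t(x),
\]
where each $\{t\}\times\Sigma$ is a Cauchy surface. We fix such a splitting. Let $dx$ be the volume element of $h_0$, and $J\,dx$ that of $h_t$. Adjoints, kernels and divergences refer to $dx$, while $|\xi|$ is the length of a covector for $h_t$.

Let $V\in C^\infty(M;\rr)$. With $\nu=(J/n)^{1/2}$ and $\varphi=\nu\phi$, the equation $-\Box_g\phi+V\phi=0$ becomes
\begin{equation}\label{KG}
\ddot\varphi+P(t)\varphi=0,\qquad P(t)=-\dv n^2h_t^{-1}\nabla+V_1,
\end{equation}
where $V_1$ is smooth and real.

A \emph{quasi-free representation} $(\ch,S)$ consists of a Hilbert space $\ch$ and continuous linear maps $S(t):\ch\to\mathcal D'(\Sigma)$, such that $S(t)f$ solves (\ref{KG}) for each $f\in\ch$ and
\begin{equation}\label{CCR}
\Im SS^*=0,\qquad \Im\dot S\dot S^*=0,\qquad \Im S\dot S^*=\tfrac12 .
\end{equation}
The free field on $\Gamma(\ch)$ is defined by
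\[
\int(\nu\phi)(t,x)\psi(x)\,dx=\Phi(S(t)^*\psi),\qquad \psi\in C_c^\infty(\Sigma;\rr).
\]
The identities (\ref{CCR}) are the canonical commutation relations. They hold for all $t$ if they hold at $t=0$. The GNS representation of every quasi-free state with distributional two-point function, pure or not, is of this form.

Until Subsection \ref{general} we assume bounded geometry:
\begin{itemize}
\item[(B)] $(\Sigma,h_0)$ has bounded geometry. On each $I\times\Sigma$, the quantities $n^{\pm1}$, $h_t^{\pm1}$, $V$ and the charges $\lambda_j$ introduced below are bounded, together with all their derivatives.
\end{itemize}
We set
\[
\eps=(1-\dv n^2h_t^{-1}\nabla)^{1/2},\qquad
c=\tfrac14(\eps^{-1}\dot\eps+\dot\eps\eps^{-1}),\qquad p=i\eps+c .
\]
The operators $\eps\in\Psi^1_I$ and $c\in\Psi^0_I$ are real and symmetric. Our condition on the representation is
\begin{itemize}
\item[(A)] $S(0)\ch\subset H^{1/2}(\Sigma)$ and $(\dot S(0)+p(0)S(0))\ch\subset H^1(\Sigma)$.
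\end{itemize}
Both maps are then bounded, by the closed graph theorem. This is a positive frequency condition of finite order, in the spirit of the adiabatic states of \cite{LR,JS}. It can always be satisfied: a direct computation gives (\ref{CCR}) for
\begin{equation}\label{ref}
\ch=L^2(\Sigma),\qquad S_{\rm ref}(0)=(2\eps(0))^{-1/2},\qquad \dot S_{\rm ref}(0)=-p(0)S_{\rm ref}(0).
\end{equation}
To include massless vacua, we also allow a modification of the soft modes:
\begin{itemize}
\item[(A$'$)] There are a representation $(\ch',S')$ satisfying (A), with $\ch\subset\ch'$, and a closed subspace $\ck\subset\ch'$ with the following properties. If $S$ is extended by zero on $\ch'\ominus\ch$, then $S=S'$ on $\ck^\perp$. For $f\in\ck$, the Cauchy data of $Sf$ belong to $C_b^\infty(\Sigma)$, and those of $S'f$ belong to $\bigcap_sH^s(\Sigma)$.
\end{itemize}
Condition (A) is the case $\ck=\{0\}$.

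\begin{remark}
Suppose that $g$ and $V$ do not depend on $t$ for $t\le0$, and that $\|\psi\|_{L^6}^2\le CP(0)[\psi]$. The inequality holds for a massive field. It also holds if $V\ge0$ and $h_0$ is comparable to the Euclidean metric on $\rr^3$. Let $\omega_0=P(0)^{1/2}$. The incoming vacuum is given by $\ch=L^2$, $S(0)=(2\omega_0)^{-1/2}$ and $\dot S(0)=-i\omega_0S(0)$, and it satisfies (A$'$).

To see this, let $\Pi=1_{[0,1]}(\omega_0)$, $\ch'=L^2\oplus\Pi L^2$ and $\ck=\Pi L^2\oplus\Pi L^2$. Let $S'(f,f')$ be the sum of $S(1-\Pi)f$ and the solution with Cauchy data $2^{-1/2}(f',-if')$. Then $S'$ satisfies (\ref{CCR}). It satisfies (A) because $(\eps(0)-\omega_0)(1-\Pi)$ gains one derivative. For $f\in\Pi L^2$ we have $P(0)^k\omega_0^{\pm1/2}f\in L^6$ for all $k$, so $\omega_0^{\pm1/2}f\in C_b^\infty$ by elliptic regularity.
\end{remark}

\subsection{Particle Hamiltonian}
We consider $N$ particles with masses $m_j>0$ and positions $X=(X_1,\dots,X_N)$. Their Hilbert space is $\cK=L^2(\Sigma^N,dX)$. The kinetic energy is $K(t)=\sum_jK_j(t)$, where $K_j(t)$ acts in $X_j$ and is the closure of the form
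\[
K_j(t)[\psi]=\frac1{2m_j}\int n\,|\nabla(J^{-1/2}\psi)|^2J\,dx,\qquad\psi\in C_c^\infty(\Sigma).
\]
We assume
\begin{itemize}
\item[(E)] $|\partial_tK_j(t)[\psi]|\le C_I(K_j(t)[\psi]+\|\psi\|^2)$ for $t\in I$ and $\psi\in C_c^\infty(\Sigma)$.
\end{itemize}
This follows from (B), and so it always holds if $\Sigma$ is compact. By Theorem \ref{forms}, $K(t)$ generates a unitary propagator $U_K(t,s)$. We also allow a strongly continuous family $Y(t)$ of bounded selfadjoint operators on $\cK$, for instance bounded external and pair potentials.

\subsection{Dynamics with UV cutoff}\label{cutoff}
Let $\rho\in C_c^\infty(\rr^3)$ be real and radial with $\int\rho=1$, and let $\hat\rho(\xi)=\int e^{-iz\cdot\xi}\rho(z)dz$. We regard both as functions of the radius. With $d_t$ the distance of $h_t$, we set
\[
(\varrho^\kappa(t)\psi)(x)=\int\kappa^3\rho(\kappa d_t(x,y))\,\psi(y)J(t,y)\,dy,\qquad\varrho^\infty=1 .
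\]
Here and below $\kappa\ge\kappa_0(I)$ is large. Let $\lambda_j\in C^\infty(M;\rr)$ be the charges. The Hamiltonian on $\cH=\cK\otimes\Gamma(\ch)$, in the interaction picture for the field, is
\begin{equation}\label{H}
H^\kappa(t)=K(t)+Y(t)+\sum_j(\lambda_jn\,\varrho^\kappa\phi)(t,X_j)-E^\kappa(t,X),
\end{equation}
with the counterterm
\begin{equation}\label{Ek}
E^\kappa(t,X)=-\sum_j\frac{m_j}{2\pi^2}\,(\lambda_j^2n)(t,X_j)\int_1^\infty\hat\rho(r/\kappa)^2\,\frac{dr}r .
\end{equation}
The interaction equals $\Phi(v^\kappa(t,X))$, where
\[
v^\kappa=S^*\sum_jQ_j^{\kappa*}\delta_{X_j},\qquad Q_j^\kappa=\lambda_jn\,\varrho^\kappa\nu^{-1}.
\]

For $\kappa<\infty$, the function $v^\kappa$ is bounded and continuous with values in $\ch$. The Dyson series around $U_K$ therefore converges on vectors with finitely many bosons, also after multiplication by powers of $\cN$. It defines a unitary propagator $U^\kappa(t,s)$.

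We will identify propagators as follows. Consider continuous solutions $\Psi(t)$ of the Duhamel equation such that $\cN^{1/2}\Psi(t)$ is bounded. The scalar product of two of them is constant, because the perturbation is symmetric. Hence every such solution satisfies $\Psi(t)=U^\kappa(t,s)\Psi(s)$.

\section{The ultraviolet limit}

\subsection{The static case}
Suppose that $\Sigma=\rr^3$, that nothing depends on time, and that the field is in its ground state. With $\omega_0=P^{1/2}$, conjugation by $\Gamma(e^{-it\omega_0})$ turns (\ref{H}) into a time-independent operator. The main theorem of \cite{GHPS} concerns such operators, for one particle and uniformly elliptic smooth coefficients. It gives convergence in the strong resolvent sense after subtraction of an explicit potential. The proof conjugates by $W(\beta)$, where $\beta=-(K+\omega_0)^{-1}v^\kappa$ up to an infrared cutoff. The conjugated operators converge as quadratic forms on the free form domain.

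We first need a replacement for $\omega_0$ and for $e^{it\omega_0}$.

\subsection{A Schr\"odinger picture adapted to the state}
In this subsection and the next we assume (B) and (A). We set
\[
Z=\dot S+pS,\qquad\Lambda=SS^*,\qquad\Lambda_1=\Lambda-(2\eps)^{-1}.
\]
The first lemma uses the first steps of the familiar factorization of the Klein-Gordon operator \cite{Ju,GOW}.

\begin{lemma}\label{prop}
The maps $S(t):\ch\to H^{1/2}$, $\dot S(t):\ch\to H^{-1/2}$, $Z(t):\ch\to H^1$ and $\dot Z(t):\ch\to L^2$ are bounded and strongly continuous on $I$.
\end{lemma}
\begin{proof}
The first two claims hold because (\ref{KG}) is well posed in $H^{1/2}\oplus H^{-1/2}$. Since $\eps c+c\eps-\dot\eps\in\Psi_I^0$, we have
\begin{equation}\label{fact}
(\partial_t-p)(\partial_t+p)=\partial_t^2+P+r_0,\qquad r_0=\dot p-p^2-P\in\Psi_I^0 .
\end{equation}
Thus $\dot Z=pZ+r_0S$. Let $r_1=(2i\eps)^{-1}r_0\in\Psi_I^{-1}$ and $Z_1=Z+r_1S$. Then
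\[
\dot Z_1=(p+r_1)Z_1+(r_0-pr_1-r_1p+\dot r_1-r_1^2)S .
\]
The last bracket belongs to $\Psi_I^{-1}$, so the source maps $\ch$ into $H^{3/2}$. By (A), $Z_1(0)$ maps $\ch$ into $H^1$. The equation is well posed in $H^1$. This proves the claim for $Z$, and hence for $\dot Z$.
\end{proof}

The commutation relations now determine the leading part of the two-point function.

\begin{lemma}\label{two}
\begin{enumerate}
\item[(1)] $\Lambda_1:H^s\to H^{s+5/2}$ is bounded for $-2\le s\le-\frac12$.
\item[(2)] $t\mapsto\Lambda(t)$ is Lipschitz with values in $B(L^2,H^1)$.
\item[(3)] $SZ^*:L^2\to H^1$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{CCR}), $\Lambda$ is real and $S\dot S^*=D+\frac i2$ with $D$ real. Therefore
\begin{equation}\label{reim}
\Re ZS^*=D^*+c\Lambda,\qquad\Im ZS^*=\eps\Lambda_1,\qquad\Im Z\dot S^*=\eps D+\tfrac12c .
\end{equation}
By Lemma \ref{prop}, the first two operators are bounded from $H^{-1/2}$ to $H^1$, and the third from $H^{1/2}$ to $H^1$.

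The second identity gives (1) for $s=-\frac12$. Since $\Lambda_1$ is symmetric, duality gives $s=-2$, and interpolation gives the rest. In particular $\Lambda:H^s\to H^{s+1}$ is bounded for $-1\le s\le0$.

The first identity now shows that $D^*:H^s\to H^{s+1}$ is bounded for $s=-\frac12$ and $s=0$. By duality, $D:H^{-1/2}\to H^{1/2}$ is bounded. The third identity gives $D:H^{1/2}\to H^{3/2}$. By interpolation, $D:L^2\to H^1$ is bounded. Claims (2) and (3) follow from $\dot\Lambda=D+D^*$ and $SZ^*=D+\Lambda c-i\Lambda_1\eps$.
\end{proof}

\begin{proposition}\label{picture}
There are selfadjoint operators $\omega(t)\ge1$ and strongly continuous unitaries $u(t)$ on $\ch$ with the following properties. Let $\ch_\theta$ be the scale with norms $\|\omega(0)^\theta f\|$.
\begin{enumerate}
\item[(1)] The forms $\omega(t)$ satisfy the hypotheses of Theorem \ref{forms} on $\ch_{1/2}$, and their propagator is $u(t)^*u(s)$.
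\item[(2)] $S_0=Su$ is Lipschitz in $t$ with values in $B(\ch_\theta,H^{1/2+\theta})$, for $0\le\theta\le\frac12$.
\item[(3)] $S_1=\dot Su$ is Lipschitz in $t$ with values in $B(\ch_{1/2},L^2)$.
\item[(4)] $\ch_{1/2}=\{f\in\ch:S(t)f\in H^1\}$, and its norm is equivalent to $\|f\|+\|S(t)f\|_{H^1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the closed form
\[
\Omega(t)[f]=\|f\|^2+2\|\eps(t)S(t)f\|_{L^2}^2
\]
on $\{f:S(t)f\in H^1\}$. This domain contains ${\rm Ker}\,S(t)$ and, by Lemma \ref{two} (2), the space $S(t)^*C_c^\infty$. It is therefore dense. The function $y=\eps Sf$ solves
\[
\dot y=-i\eps y+(\dot\eps-\eps c)\eps^{-1}y+\eps Zf,
\]
and $\|\eps Zf\|_{L^2}\le C\|f\|$. The propagator of $\eps(t)$ is unitary on $L^2$. So if $y$ belongs to $L^2$ at one time, it does so at all times, and $|\partial_t\|y\|^2|\le C(\|y\|^2+\|f\|^2)$. Thus the forms $\Omega(t)$ have a common domain and satisfy the hypotheses of Theorem \ref{forms}.

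Let $u(t)$ be the unitary solution of
\[
\dot u=i\Omega u,\qquad u(0)=1,
\]
and set $\omega=u^*\Omega u$. Then $\omega(0)=\Omega(0)$, which gives (4). Both $u$ and $u^*$ are bounded on $\ch_{1/2}$.

Let $f\in\ch_{1/2}$ and $\psi\in C_c^\infty(\Sigma)$. By Lemmas \ref{prop} and \ref{two}, the vectors $S^*\psi$ and $Z^*\psi$ are bounded in $\ch_{1/2}$ and Lipschitz in $\ch$. We may thus use the product rule (\ref{product}). It gives, for almost every $t$,
\[
\partial_t(S^*\psi|uf)=(\psi|\dot Suf)+i(\psi|S_0f)+2i(\eps\Lambda\psi|\eps S_0f).
\]
Insert $\dot S=Z-(i\eps+c)S$ and $2\Lambda\eps^2=\eps+2\Lambda_1\eps^2$. The two terms of first order cancel, and we obtain
\begin{equation}\label{cancel}
\dot S_0=(i-c+2i\Lambda_1\eps^2)S_0+Zu .
\end{equation}
By Lemma \ref{two} (1), the bracket is bounded on $H^{1/2}$ and on $H^1$. This proves (2) for $\theta=0$ and $\theta=\frac12$. The other cases follow by interpolation.

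In the same way,
\[
\partial_t(Z^*\psi|uf)=(\psi|\dot Zuf)+i(\psi|Zuf)+2i(\eps SZ^*\psi|\eps S_0f).
\]
By Lemmas \ref{prop} and \ref{two} (3), this is bounded by $C\|\psi\|_{L^2}\|f\|_{\ch_{1/2}}$. Since $S_1=Zu-pS_0$, we obtain (3).

Finally, $\omega(t)[f]=\|f\|^2+2\|\eps S_0f\|^2$ is equivalent to $\|f\|^2_{\ch_{1/2}}$, and by (2) it satisfies the Lipschitz condition. Differentiating $(uf'|f)$ for $f,f'\in\ch_{1/2}$ gives $i\partial_tu^*f=\omega u^*f$. This proves (1).
\end{proof}

We set $H_0(t)=K(t)+\dG(\omega(t))$, and denote its form domain by $\cQ$. Inequalities between forms are preserved by $\dG$. Hence $\cQ$ does not depend on $t$, and Theorem \ref{forms} applies to $H_0(t)$. The propagator is $U_K(t,s)\otimes\Gamma(u(t)^*u(s))$, as one checks on product vectors. Note that $\cN\le H_0(t)$.

\subsection{Time-dependent dressing}\label{dress}
For Theorem \ref{main1}, the function $\chi$ below is identically $1$. For Theorem \ref{main2} we need a second case, in which $\chi\in C_c^\infty(\Sigma;\rr)$ and $\chi\lambda_j=\lambda_j$ on $I\times\Sigma$. In that case we allow $\cK$ and $K(t)$ to be constructed from another metric, which satisfies (E) and equals $g$ over a neighborhood of $\supp\chi$. The proofs cover both cases.

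Let $A_j=nh_t^{-1}/2m_j$, $K_j^0=-\dv A_j\nabla$ and $K^0=\sum_jK_j^0$. On $\Sigma^N$ we write $\nabla$ for the full gradient, and $(\cdot|\cdot)_A$ for the scalar product of covectors defined by $A=\bigoplus_jA_j$. For a parameter $L\ge1$ and $\kappa\le\infty$, we define real operators and real distributions on $\Sigma$ by
\[
T_j^\kappa=\chi(K_j^0+L^2)^{-1}Q_j^\kappa,\qquad
F^\kappa=\sum_jT_j^{\kappa*}\delta_{X_j},\qquad
G^\kappa=\sum_j(Q_j^\kappa-K_j^0T_j^\kappa)^*\delta_{X_j}.
\]
Dropping the index $\kappa$, we set
\begin{equation}\label{defs}
\begin{gathered}
\beta=-S_0^*F,\qquad w=S_0^*G,\qquad\gamma=i(S_1^*F+S_0^*\dot F),\\
\zeta=(\nabla F|\Lambda F),\qquad\sigma=\tfrac12\|F\|_{L^2}^2-2(G|\Lambda F).
\end{gathered}
\end{equation}
These are functions of $(t,X)$, and $\nabla$ acts on $X$.

We call a family of functions of $(t,X)$ with values in a Banach space \emph{regular} if it has two properties. It is bounded and Lipschitz in $t$, uniformly in $X$ and $\kappa\le\infty$. As $\kappa\to\infty$, it converges uniformly in $(t,X)$ to its member with $\kappa=\infty$.

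\begin{lemma}\label{reg}
For fixed $L$, the family $\beta$ is regular in $\ch$, the families $\nabla\beta$ and $w$ are regular in $\ch_{-1/4}$, and $\gamma$ is regular in $\ch_{-1/2}$. The real-valued families $\zeta$ and $\sigma$ are regular. Moreover
\begin{equation}\label{small}
\|\nabla\beta\|_{\ch_{-1/4}}\le CL^{-1/8},
\end{equation}
with $C$ independent of $t$, $X$, $\kappa$ and $L$.
\end{lemma}
\begin{proof}
Since $\chi Q_j=Q_j$, we have
\[
Q_j-K_j^0T_j=(L^2\chi-[K_j^0,\chi])(K_j^0+L^2)^{-1}Q_j .
\]
By Lemma \ref{moll}, this operator is bounded and convergent in $\Psi_I^{-1+1/8}$, and so is $T_j$ in $\Psi_I^{-2+1/8}$. By the Sobolev embedding, $\delta_x$ is bounded in $H^{-13/8}$ and $\nabla_x\delta_x$ is bounded in $H^{-21/8}$. Hence $F$ and $\dot F$ are regular in $H^{1/4}$, while $\nabla F$ and $G$ are regular in $H^{-3/4}$.

The claims on $\beta$, $\nabla\beta$, $w$ and $\gamma$ follow from Proposition \ref{picture} (2), (3) by taking adjoints. Those on $\zeta$ and $\sigma$ follow from Lemma \ref{two} (2).

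For (\ref{small}), note that $Q_j^\kappa$ is bounded on $H^{3/4}$ uniformly in $\kappa$. By the spectral theorem, $(K_j^0+L^2)^{-1}:H^{3/4}\to H^{21/8}$ has norm $O(L^{-1/8})$. So $\nabla F=O(L^{-1/8})$ in $H^{-3/4}$.
\end{proof}

Let $b=a(\nabla\beta)$. For $\kappa\le\infty$ we define on $\cQ$ the form $\hat H^\kappa(t)=H_0(t)+R^\kappa(t)$, where
\begin{equation}\label{R}
\begin{split}
R^\kappa[\Psi]={}&2\Re(\Psi|a(w+\gamma)\Psi)+(\Psi|\sigma\Psi)-4\Re(\nabla\Psi|\zeta\Psi)_A\\
&-4\Re(\nabla\Psi|b\Psi)_A+2\|b\Psi\|_A^2-2\Re\sum_{k,l}(\Psi|A^{kl}b_kb_l\Psi).
\end{split}
\end{equation}

\begin{proposition}\label{conv}
Fix $L$ large enough. Then the forms $\hat H^\kappa(t)$, $\kappa\le\infty$, generate unitary propagators $\hat U^\kappa(t,s)$, which are bounded on $\cQ$ uniformly in $\kappa$. Moreover $\hat U^\kappa\to\hat U^\infty$ strongly, uniformly on $I\times I$.
\end{proposition}
\begin{proof}
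The components of $\nabla\beta$ and $\zeta$ belonging to the $j$-th particle vanish unless $X_j\in\supp\chi$. On that set, the $L^2$ norm of $\nabla_{X_j}\Psi$ is bounded by $C\|\Psi\|_\cQ$. By (\ref{nelson}) and Lemma \ref{reg}, the first line of (\ref{R}) is bounded by $C_L\|\Psi\|\|\Psi\|_\cQ$. The second is bounded by $CL^{-1/8}\|\Psi\|_\cQ^2$. For large $L$, the forms $\hat H^\kappa(t)$ thus satisfy the first hypothesis of Theorem \ref{forms}, uniformly in $\kappa$.

Each term of (\ref{R}) is multilinear in $A$ and in the regular families of Lemma \ref{reg}. We apply (\ref{nelson}) to differences. This shows that $R^\kappa(t)$ is Lipschitz in $B(\cQ,\cQ^*)$ uniformly in $\kappa$, and that it converges there to $R^\infty(t)$ uniformly in $t$. Theorem \ref{forms} gives convergence on $\cQ$, and hence on $\cH$.
\end{proof}

For $\kappa<\infty$ we introduce the potential
\begin{equation}\label{V}
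\cV^\kappa(t,X)=\|\nabla\beta^\kappa\|_A^2=(\nabla F^\kappa|\Lambda\nabla F^\kappa)_A .
\end{equation}

\begin{proposition}\label{ident}
Let $\kappa<\infty$ and $W^\kappa(t)=W(\beta^\kappa(t,X))$. The propagator of $K+\Phi(v^\kappa)+\cV^\kappa$ is
\begin{equation}\label{formula}
\Gamma(u(t))\,W^\kappa(t)\,\hat U^\kappa(t,s)\,W^\kappa(s)^*\,\Gamma(u(s))^* .
\end{equation}
\end{proposition}
\begin{proof}
We drop $\kappa$ and set $\tilde v=u^*v$. The operators $T_j$ are smoothing. So $\beta$ is bounded in $\ch_{1/2}$ and Lipschitz in $t$ with values in $\ch$, and its derivatives in $X$ are bounded in $\ch$. It follows from (\ref{weyl}) that $W$ and $W^*$ are bounded on $\cQ$, and Lipschitz in $t$ as maps from $\cQ$ to $\cH$. We claim that, as forms on $\cQ$ and for almost every $t$,
\begin{equation}\label{claim}
W^*(H_0+\Phi(\tilde v)+\cV)W-iW^*\dot W=\hat H .
\end{equation}

We begin with the field energy. Since $\beta=-u^*S^*F$, Proposition \ref{picture} (1) gives $\omega\beta-i\dot\beta=\gamma$. By (\ref{weyl}),
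\begin{equation}\label{c1}
W^*\dG(\omega)W-iW^*\dot W=\dG(\omega)+\Phi(\gamma)+\Re(\beta|\gamma).
\end{equation}
Since $F$ is real, (\ref{CCR}) gives $\Re(\beta|\gamma)=\Im(F|S\dot S^*F)=\frac12\|F\|^2_{L^2}$.

Next, $(\nabla\beta|\beta)=\zeta$ is real, so $W^*\nabla W=\nabla+b^*-b$. We have $K[\Psi]=\|(\nabla+\eta)\Psi\|_A^2$, with the real covector $\eta=-\frac12\nabla\sum_j\log J(t,X_j)$. The cross term between $\eta$ and $b^*-b$ has zero real part. We integrate by parts in $(\nabla\Psi|b^*\Psi)_A$, and put $\|(b^*-b)\Psi\|_A^2$ in normal order. This gives
\begin{equation}\label{c2}
K[W\Psi]=K[\Psi]+\Phi(K^0\beta)[\Psi]+\cV[\Psi]+\text{the second line of (\ref{R})}.
\end{equation}

Finally, $\tilde v+K^0\beta=w$ and $(K^0\beta|\beta)=\cV-\dv(A\zeta)$. Hence
\begin{equation}\label{c3}
W^*\Phi(\tilde v)W=\Phi(\tilde v)+2(w|\beta)+2\dv(A\zeta)-2\cV .
\end{equation}
Here $(w|\beta)=-(G|\Lambda F)$, and the form of $2\dv(A\zeta)$ is $-4\Re(\nabla\Psi|\zeta\Psi)_A$. We add (\ref{c1}), (\ref{c2}), (\ref{c3}) and $\cV$. The terms $\cV$ cancel, and (\ref{claim}) follows.

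Let $\Psi\in\cQ$. By (\ref{claim}) and the product rule, $W(t)\hat U(t,s)W(s)^*\Psi$ is bounded in $\cQ$ and solves the Schr\"odinger equation for $H_0+\Phi(\tilde v)+\cV$. Pairing it with solutions of the equation for $H_0$ gives its Duhamel equation. After multiplication by $\Gamma(u(t))$, this is the Duhamel equation for $K+\Phi(v)+\cV$ around $U_K$. We conclude by the uniqueness statement of Subsection \ref{cutoff}.
\end{proof}

\subsection{Convergence of the propagators}
The potential $\cV^\kappa$ depends on the state, but its divergent part does not.

\begin{lemma}\label{counter}
As $\kappa\to\infty$, $\cV^\kappa+E^\kappa$ converges uniformly on $I\times\Sigma^N$ to a bounded continuous function, which does not depend on $\rho$.
\end{lemma}

We postpone the proof and first deduce the result for bounded geometry.

\begin{theorem}\label{main1}
Assume (B) and (A$'$). Then
\[
U^\infty(t,s)=\mathop{\rm s\text{-}lim}_{\kappa\to\infty}U^\kappa(t,s)
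\]
exists, locally uniformly in $(t,s)\in\rr^2$. It is a strongly continuous unitary propagator on $\cH$, and it does not depend on $\rho$.
\end{theorem}
\begin{proof}
Assume first (A). By Lemma \ref{reg}, $W^\kappa(t)$ and its adjoint converge strongly, uniformly on $I$. With Proposition \ref{conv}, this shows that the propagators (\ref{formula}) converge strongly, uniformly on $I\times I$. Their limit is the same expression with $\kappa=\infty$. The Hamiltonian $H^\kappa$ differs from $K+\Phi(v^\kappa)+\cV^\kappa$ by $Y-E^\kappa-\cV^\kappa$. By Lemmas \ref{counter} and \ref{bounded}, $U^\kappa$ converges. None of the limiting objects involves $\rho$. The group law and strong continuity pass to the limit. So does unitarity, since $U^\kappa(t,s)^*=U^\kappa(s,t)$.

Assume now (A$'$). Replacing $\ch$ by $\ch'$ replaces $U^\kappa$ by $U^\kappa\otimes1$, so we may work on $\Gamma(\ch')$. We construct $u$, $\omega$, $\beta$ and $\cV^\kappa$ from $S'$. The coupling function has the additional term
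\[
r^\kappa=(S-S')^*\sum_jQ_j^{\kappa*}\delta_{X_j}\in\ck .
\]
By finite speed of propagation and the closed graph theorem, $S-S'$ maps $\ch'$ continuously into $C_b^\infty(I\times\Sigma)$. By Lemma \ref{moll} (3), $r^\kappa$ is regular in $\ck$. By Proposition \ref{picture} (4), $\ck$ is continuously embedded in $\ch'_{1/2}$. Hence $u^*r^\kappa$ is regular in $\ch'_{-1/2}$.

We now add $\Phi(u^*r^\kappa)$ to $R^\kappa$, and subtract $2\Re(u^*r^\kappa|\beta^\kappa)$ from $\cV^\kappa$. The first change only replaces $w+\gamma$ by another regular family in $\ch'_{-1/2}$, so Proposition \ref{conv} remains valid. By (\ref{weyl}), so does (\ref{claim}), and with it Proposition \ref{ident}. The subtracted function is bounded and continuous, and it converges uniformly to a limit independent of $\rho$. The argument above therefore applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{counter}]
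Both $\cV^\kappa$ and $E^\kappa$ are sums of one-particle terms, so we take $N=1$. In (\ref{V}) we write $\Lambda=(2\eps)^{-1}+\Lambda_1$. The contribution of $\Lambda_1$ converges uniformly, because $\nabla F^\kappa$ is regular in $H^{-3/4}$ and $\Lambda_1:H^{-3/4}\to H^{3/4}$ is bounded.

We compute the other contribution in a chart of a bounded atlas. It is the value at $(X,X)$ of the kernel of
\[
M^\kappa=\sum_{k,l}A^{kl}\,\partial_kT^\kappa(2\eps)^{-1}(\partial_lT^\kappa)^* .
\]
The principal symbols of $K^0$ and $\eps$ are $n|\xi|^2/2m$ and $n|\xi|$. Hence the symbol of $M^\infty$ is $\mu+\mu_1$, with $\mu\in S^{-3}$, $\mu_1\in S^{-4}$ and
\[
\mu(t,x,\xi)=\frac{\lambda^2n^2}{\nu^2}\cdot\frac{2m}{n|\xi|^2}\cdot\frac1{2n|\xi|}
=\frac{m\lambda^2n}{J|\xi|^3}\qquad\text{for }|\xi|\ge1 .
\]
The difference $M^\kappa-M^\infty$ is a sum of two products, each containing a factor $\varrho^\kappa-1$ or its adjoint. We apply the composition formula and Lemma \ref{moll} with $\delta=\frac12$. It follows that the symbol of $M^\kappa$ is
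\[
\mu\,\hat\rho(|\xi|/\kappa)^2+\mu_1+\mu_2^\kappa,\qquad\mu_2^\kappa=O(\kappa^{-1/2})\text{ in }S^{-7/2}.
\]

The kernel on the diagonal is the integral of the symbol against $(2\pi)^{-3}(\det h_0)^{-1/2}d\xi$. The integral of $\mu_1$ is finite, and that of $\mu_2^\kappa$ tends to zero. On $\{|\xi|\le1\}$ the first term converges to $\mu$. On $\{|\xi|\ge1\}$ we use $J(\det h_0)^{1/2}=(\det h_t)^{1/2}$ and obtain
\[
\frac{m\lambda^2n}{(2\pi)^3}\int_{|\xi|\ge1}\frac{\hat\rho(|\xi|/\kappa)^2}{|\xi|^3}\,\frac{d\xi}{(\det h_t)^{1/2}}
=\frac{m\lambda^2n}{2\pi^2}\int_1^\infty\hat\rho(r/\kappa)^2\frac{dr}r=-E^\kappa .
\]
All estimates are uniform in $t$, $X$ and the chart, and the limits do not involve $\rho$.
\end{proof}

\subsection{General globally hyperbolic space-times}\label{general}
We now drop (B) and (A$'$).

\begin{theorem}\label{main2}
Let $(M,g)$ be globally hyperbolic and assume (E). Suppose that $\supp\lambda_j\cap(I\times\Sigma)$ is compact for all $j$ and $I$. Then the conclusions of Theorem \ref{main1} hold in the GNS representation of every quasi-free Hadamard state.
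\end{theorem}

We use two known properties of the representation $(\ch,S)$ of a Hadamard state.
\begin{itemize}
\item[(H1)] For $f\in\ch$, the wave front set of the solution $Sf$ is contained in $\mathcal C^-=\{\tau=-n|\xi|\}$, where $\tau$ is dual to $t$. This follows from the wave front set condition of \cite{Ra} by the Cauchy-Schwarz inequality, see \cite{SVW}.
\item[(H2)] $S(0)S(0)^*$ and $\dot S(0)\dot S(0)^*$ are pseudodifferential operators on $\Sigma$ of orders $-1$ and $1$, with no uniformity at infinity \cite{Ju,Ge}. Hence the Cauchy data of $Sf$ belong to $H^{1/2}_{\rm loc}\oplus H^{-1/2}_{\rm loc}$.
\end{itemize}

\begin{lemma}\label{glue}
Let $(\ch,S)$ satisfy (H1) and (H2), and let $\Sigma_0\subset\Sigma$ be compact. There are a metric $\tilde g$ and a potential $\tilde V$ satisfying (B), equal to $g$ and $V$ near $\rr\times\Sigma_0$, and a representation $(\ch\oplus L^2,\tilde S)$ for them satisfying (A), such that
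\begin{equation}\label{same}
\tilde S(t)^*\psi=S(t)^*\psi\oplus0\qquad\text{for }t\in I,\ \psi\in C_c^\infty(\Sigma),\ \supp\psi\subset\Sigma_0 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: the metric.} By global hyperbolicity, the points of $I\times\Sigma$ causally related to $I\times\Sigma_0$ lie in $I\times\Sigma_1$ for some compact $\Sigma_1$. Choose a smooth real function $\vartheta$, equal to $0$ near $\Sigma_1$ and to $\pi/2$ outside a compact set. Choose real $\chi_1,\chi_2,\chi_3\in C_c^\infty(\Sigma)$ such that
\begin{itemize}
\item $\chi_1=0$ near $\Sigma_1$, and $\chi_1=1$ near $\supp d\vartheta$;
\item $\chi_2=1$ near $\supp\chi_1\cup\supp\cos\vartheta$;
\item $\chi_3=1$ near $\supp\chi_2$.
\end{itemize}
Every manifold carries a metric $h_*$ of bounded geometry \cite{MN}. By a convex combination we obtain $(\tilde n,\tilde h_t,\tilde V)$, equal to $(n,h_t,V)$ over a neighborhood of $\supp\chi_3$, and to $(1,h_*,1)$ outside a compact subset of $\Sigma$. These data satisfy (B). From now on $\eps$, $p$, $r_0$, $S_{\rm ref}$ and the Sobolev spaces refer to them.

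\emph{Step 2: condition (A) holds locally.} We claim that for $f\in\ch$,
\begin{equation}\label{localA}
\chi_3S(0)f\in H^{1/2},\qquad\chi_2(\dot S(0)+p(0)\chi_3S(0))f\in H^1 .
\end{equation}
Let $\varphi=\chi_3Sf$ and $z=(\partial_t+p)\varphi$. By (H2) and finite speed of propagation, $\varphi\in C^0(\rr;H^{1/2})$. By (\ref{fact}),
\[
(\partial_t-p)z=r_0\varphi\quad\text{near }\rr\times\supp\chi_2 .
\]
By (H1), the wave front set of $\varphi$ lies in $\mathcal C^-$, so it does not meet $\{\xi=0\}$. On such distributions, smooth families of pseudodifferential operators in $x$ act as pseudodifferential operators in $(t,x)$, modulo smooth functions \cite[Thm.~18.1.35]{Ho}. Hence $z$ and $r_0\varphi$ have their wave front sets in $\mathcal C^-$, and $r_0\varphi\in H^{1/2}_{\rm loc}(M)$.

The symbol $i(\tau-n|\xi|)$ of $\partial_t-p$ does not vanish on $\mathcal C^-$. By microlocal elliptic regularity, $z\in H^{3/2}_{\rm loc}$ near $\rr\times\supp\chi_2$. Its trace at $t=0$ is in $H^1_{\rm loc}$ there. This proves (\ref{localA}).

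\emph{Step 3: gluing.} We rotate $S$ into $S_{\rm ref}$. A rotation by the angle $\vartheta$ would not preserve (A), so we correct it and set
\[
\Theta=\vartheta+\tfrac12\chi_1\eps^{-1}[\vartheta,\eps]\chi_1,
\]
with all operators taken at $t=0$. The operator $\Theta$ is real and bounded on every $H^s$, and $\Theta-\vartheta\in\Psi^{-1}$. Modulo $\Psi^{-1}$ we have $\eps\Theta=\frac12(\eps\vartheta+\vartheta\eps)$, which is symmetric. Therefore $p\Theta-\Theta^*p\in\Psi^{-1}$. We sum the power series of the cosine and the sine, using
\[
p\Theta^k-\Theta^{*k}p=\sum_{l=0}^{k-1}\Theta^{*l}(p\Theta-\Theta^*p)\Theta^{k-1-l},
\]
and obtain
\begin{equation}\label{inter}
p\cos\Theta-(\cos\Theta^*)p,\quad p\sin\Theta-(\sin\Theta^*)p\ \in B(H^{1/2},H^{3/2}).
\end{equation}
The series also show that $\cos\Theta-\cos\vartheta$ and $\sin\Theta-\sin\vartheta$ have the form $\chi_1(\cdots)\chi_1$. In particular $\cos\Theta=\chi_2(\cos\Theta)\chi_2$.

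Let $\tilde S$ be the solution of the modified equation with Cauchy data
\begin{align*}
\tilde S(0)(f,f')&=(\cos\Theta)\,S(0)f+(\sin\Theta)\,S_{\rm ref}(0)f',\\
\partial_t\tilde S(0)(f,f')&=(\cos\Theta^*)\,\dot S(0)f+(\sin\Theta^*)\,\dot S_{\rm ref}(0)f'.
\end{align*}
It satisfies (\ref{CCR}), because $\Theta$ is real and $\cos^2\Theta+\sin^2\Theta=1$. It satisfies (A) by (\ref{ref}), (\ref{localA}) and (\ref{inter}).

Let $t$ and $\psi$ be as in (\ref{same}). Let $y$ be the solution of (\ref{KG}) with $y(t)=0$ and $\dot y(t)=\psi$. During the interval $I$ it is supported in $\Sigma_1$, so it also solves the modified equation. Conservation of the Wronskian gives
\[
S(t)^*\psi=S(0)^*\dot y(0)-\dot S(0)^*y(0),
\]
and the same formula for $\tilde S$. Since $\Theta$ and $\Theta^*$ annihilate functions supported in $\Sigma_1$, this proves (\ref{same}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
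Fix $I$. Choose $\chi\in C_c^\infty(\Sigma;\rr)$ with $\chi\lambda_j=\lambda_j$ on $I\times\Sigma$, and apply Lemma \ref{glue} to a compact neighborhood $\Sigma_0$ of $\supp\chi$. For large $\kappa$, the functions $Q_j^{\kappa*}\delta_{X_j}$ are supported in $\Sigma_0$, and they are the same for $g$ and $\tilde g$. By (\ref{same}), replacing $S$ by $\tilde S$ in (\ref{H}) replaces $U^\kappa$ by $U^\kappa\otimes1$ on $\cH\otimes\Gamma(L^2)$.

We are now in the second case of Subsection \ref{dress}: the field is governed by $\tilde g$ and the particles by $g$. Propositions \ref{conv} and \ref{ident} and Lemma \ref{counter} apply. The first paragraph of the proof of Theorem \ref{main1} completes the argument.
\end{proof}

The limit describes point sources with the original charges. The next statement is the field equation in exponentiated form, as in \cite{BF}. We indicate the dependence on $Y$ by an index.

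\begin{corollary}
Assume the hypotheses of Theorem \ref{main1} or Theorem \ref{main2}. For $\psi\in C_c^\infty(M;\rr)$, let $\Delta_\psi(t,x)=i[\phi(\psi),\phi(t,x)]$, which is a smooth real solution with compact spatial support. Then
\[
e^{i\phi(\psi)}\,U_Y^\infty(t,s)\,e^{-i\phi(\psi)}=U_{Y+Y_\psi}^\infty(t,s),\qquad
Y_\psi(t)=\sum_j(\lambda_jn\Delta_\psi)(t,X_j).
\]
\end{corollary}
\begin{proof}
Conjugation by $e^{i\phi(\psi)}$ replaces $\phi$ by $\phi+\Delta_\psi$. So the identity holds for $\kappa<\infty$, with $\varrho^\kappa\Delta_\psi$ in place of $\Delta_\psi$. These functions converge uniformly, and Lemma \ref{bounded} applies.
\end{proof}

\begin{remark}
Both theorems extend to particles with finitely many internal states, where $\lambda_j$ is multiplied by a fixed Hermitian matrix acting on the internal space of the $j$-th particle. Indeed, for $Y=0$ the model is a direct sum over the joint eigenspaces of these matrices. An internal Hamiltonian can then be added by Lemma \ref{bounded}. This gives a nonperturbative definition, on curved space-time, of the Unruh-DeWitt detector with quantized center of mass considered in \cite{SK}.
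\end{remark}

\appendix
\section{Background material}\label{app}

\subsection{Pseudodifferential operators in bounded geometry}
A complete Riemannian manifold has \emph{bounded geometry} if its injectivity radius is positive and all covariant derivatives of its curvature are bounded. Normal coordinates on balls of a fixed small radius then give a bounded atlas. An operator belongs to $\Psi^m$ if it is given in these charts by a bounded family of symbols in $S^m=S^m_{1,0}$, up to an operator bounded from $H^{-s}$ to $H^s$ for all $s$. We use the following facts, for which we refer to \cite{Sh,GOW,Ge}.
\begin{enumerate}
\item[(1)] The rules for products, adjoints and principal symbols are those of $\rr^3$, with continuous dependence on the symbols. Moreover $\Psi^m\subset B(H^s,H^{s-m})$ continuously.
\item[(2)] The spaces $H^s$ form an interpolation scale, and $H^s\subset C_b^k$ for $s>k+\frac32$.
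\item[(3)] Let $P(t)\ge1$ be a smooth family of selfadjoint, uniformly elliptic differential operators in $\Psi^2$. Then $P^\alpha\in\Psi_I^{2\alpha}$ for real $\alpha$, and its principal symbol is the corresponding power of that of $P$.
\item[(4)] Under (B), the equation $\dot y=(\pm i\eps+r)y+f$ with $r\in\Psi_I^0$ is well posed in every $H^s$. Equation (\ref{KG}) is well posed in every $H^s\oplus H^{s-1}$.
\end{enumerate}

\begin{lemma}\label{moll}
Assume (B), and let $0\le\delta\le1$.
\begin{enumerate}
\item[(1)] $\kappa^\delta(\varrho^\kappa-1)$ is bounded in $\Psi_I^\delta$.
\item[(2)] In a bounded atlas, the symbol of $\varrho^\kappa$ is $\hat\rho(|\xi|/\kappa)$, up to a term which is $O(\kappa^{-\delta})$ in $S^{\delta-1}$.
\item[(3)] $\varrho^\kappa$ and $\dot\varrho^\kappa$ are uniformly bounded on $L^\infty$, and $\varrho^\kappa\to1$ in $B(C_b^1,L^\infty)$.
\end{enumerate}
\end{lemma}
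\begin{proof}
In a chart, $d_t(x,x+z)^2=z\cdot q(t,x,z)z$ for small $z$, where $q$ is smooth and $q(t,x,0)=h_t(x)$. The symbol of $\varrho^\kappa$ is $f(t,x,\xi/\kappa,1/\kappa)$, with
\[
f(t,x,\xi,s)=\int e^{iz\cdot\xi}\rho\big((z\cdot q(t,x,sz)z)^{1/2}\big)\,(\det h_t(x+sz))^{1/2}dz .
\]
This function is smooth up to $s=0$. It is a Schwartz function of $\xi$, uniformly with all derivatives, and $f(t,x,\xi,0)=\hat\rho(|\xi|)$. For a Schwartz function $f_1$, the family $\kappa^{\delta-1}f_1(\xi/\kappa)$ is bounded in $S^{\delta-1}$, and $\kappa^\delta(f_1(\xi/\kappa)-f_1(0))$ is bounded in $S^\delta$. Taylor's formula in $s$ now gives (2) and (1).

The kernels of $\varrho^\kappa$ and $\dot\varrho^\kappa$ are $O(\kappa^3)$ and are supported in $\{d_t\le C/\kappa\}$. Also $\varrho^\kappa1=1+O(\kappa^{-1})$. This gives (3).
\end{proof}

\subsection{Time-dependent quadratic forms}
Let $\cQ\subset\cH\subset\cQ^*$ be a triple of Hilbert spaces with dense embeddings, and let $\cW=L^\infty(I;\cQ)\cap{\rm Lip}(I;\cQ^*)$. Elements of $\cW$ are continuous in $\cH$. For $\psi,\psi'\in\cW$, the function $(\psi|\psi')$ is Lipschitz, and
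\begin{equation}\label{product}
\partial_t(\psi|\psi')=(\dot\psi|\psi')+(\psi|\dot\psi')\quad\text{almost everywhere},
\end{equation}
see \cite{LM}. The next theorem goes back to \cite{Ki,LM}. We include the proof because the uniformity of the constants matters.

\begin{theorem}\label{forms}
Let $H(t)$, $t\in I$, be symmetric forms on $\cQ$ such that
\[
\begin{gathered}
C_1^{-1}\|\psi\|_\cQ^2\le H(t)[\psi]+C_0\|\psi\|^2\le C_1\|\psi\|_\cQ^2,\\
|H(t)[\psi]-H(s)[\psi]|\le C_1|t-s|\,\|\psi\|_\cQ^2 .
\end{gathered}
\]
Then there is a strongly continuous unitary propagator $U(t,s)$ such that, for $\psi\in\cQ$, $U(\cdot,s)\psi$ is the unique solution in $\cW$ of $i\dot\psi=H\psi$ with value $\psi$ at time $s$. Its norm in $B(\cQ)$ is bounded in terms of $C_0$, $C_1$ and $|I|$. If $H'(t)$ is a second family with the same constants, then
\[
\|U(t,s)\psi-U'(t,s)\psi\|^2\le C\sup_{r\in I}\|H(r)-H'(r)\|_{B(\cQ,\cQ^*)}\,\|\psi\|_\cQ^2 .
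\]
The same statements hold with $i$ replaced by $-i$.
\end{theorem}
\begin{proof}
Take increasing finite-dimensional subspaces of $\cQ$ which contain $\psi$ and have dense union. Let $\psi_k(t)$ solve the projected equations. Its norm in $\cH$ is constant, and $|\partial_t(H(t)[\psi_k(t)])|\le C_1\|\psi_k(t)\|_\cQ^2$. By Gronwall's lemma, $\|\psi_k(t)\|_\cQ\le C\|\psi\|_\cQ$. A weak-$*$ limit point is a solution in $\cW$.

By (\ref{product}), solutions have constant norm. This gives uniqueness, the group law and unitarity. For solutions of the two equations, (\ref{product}) gives $\partial_t(\psi|\psi')=i(\psi|(H-H')\psi')$, which implies the last estimate.
\end{proof}

\begin{lemma}\label{bounded}
Let $U^\kappa$ be strongly continuous unitary propagators which converge strongly, uniformly on $I\times I$. Let $Y^\kappa(t)$ be strongly continuous families of bounded selfadjoint operators which converge in norm, uniformly on $I$. Then the propagators obtained by adding $Y^\kappa$ to the generators converge in the same sense. The limit depends only on the limits of $U^\kappa$ and $Y^\kappa$.
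\end{lemma}
\begin{proof}
The $k$-th term of the Dyson series in $Y^\kappa$ has norm at most $C^k/k!$, uniformly in $\kappa$. Each term converges strongly and uniformly, since strong convergence of uniformly bounded operators is uniform on compact sets of vectors.
\end{proof}

\subsection{Estimates on Fock space}
The following bounds are used in \cite{Ne}. For $\omega\ge1$,
\begin{equation}\label{nelson}
\begin{split}
\|a(f)\Psi\|&\le\|\omega^{-1/2}f\|\,\|\dG(\omega)^{1/2}\Psi\|,\\
\|(\cN+1)^{-1/2}a(f)a(f')\Psi\|&\le\|\omega^{-1/4}f\|\,\|\omega^{-1/4}f'\|\,\|\dG(\omega)^{1/2}\Psi\| .
\end{split}
\end{equation}
Both follow from the Cauchy-Schwarz inequality in each sector. For the second one also uses $2\,\omega^{1/2}\otimes\omega^{1/2}\le\omega\otimes1+1\otimes\omega$. By continuity, they define the left-hand sides whenever the right-hand sides are finite. When $f$ and $f'$ depend on $X$, we apply them for each $X$.

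\end{document}
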